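# Bakry–Émery curvature and heat flow contraction on data clouds: two sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the unweighted graph obtained from $n$ random points on an $m$-dimensional manifold $\mathcal M\subseteq\mathbb R^d$ by joining points at Euclidean distance at most $\varepsilon$. We determine when $G$ inherits a Ricci lower bound of $\mathcal M$ with the same constant. The infinitesimal form of the bound, the Bakry–Émery inequality, is inherited when $n\varepsilon^{m+4}\gg\log n$. In that regime the $m$ lowest eigenvalues of the Bakry–Émery curvature matrix converge, uniformly over the vertices, to the eigenvalues of the Ricci tensor. The integrated form, Wasserstein contraction of the heat flow in the hop distance, is inherited as soon as $n\varepsilon^m\gg\log n$, that is, just above the connectivity scale. There the Ollivier curvature of the heat kernel is pointwise consistent as well. We prove that both thresholds for inheritance are sharp. The sampling density need not be uniform, and no geodesic distances are used.

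**Keywords:** Bakry–Émery curvature, Ollivier–Ricci curvature, random geometric graphs, graph Laplacians, connectivity threshold.

## 1 Introduction

Graph-based learning replaces an unknown manifold $\mathcal M$ by a proximity graph on a sample $\mathcal X$. It is natural to ask how much of the curvature of $\mathcal M$ survives this replacement. García Trillos and Weber [10] showed that a version of Ollivier's curvature on $\mathcal X$ is pointwise consistent and inherits lower bounds. From this they derived Lipschitz contraction of a graph heat flow.

Their theorems require uniform sampling, very accurate geodesic distances, a specially designed metric on $\mathcal X$, and degrees larger than $n^{2/3}$. The inherited lower bound loses a constant factor. As they point out, their method does not reach the Laplacian of the ordinary Euclidean $\varepsilon$-graph. For that graph, which is the one used in practice, their two questions take the following form.

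**Problem 1.** Can the Ricci curvature of $\mathcal M$ be recovered from the unweighted graph alone?

**Problem 2.** Does a Ricci lower bound pass to the unweighted graph with the same constant? How sparse may the graph be?

On a manifold, a Ricci lower bound $K$ is equivalent to the Bochner inequality $\Gamma_2\ge K\Gamma$, and also to contraction of the heat flow at rate $K$ [5, 18]. We prove that on a random geometric graph these two properties have different thresholds. The Bochner inequality needs degree much larger than $\varepsilon^{-4}\log n$. Contraction needs only degree much larger than $\log n$. Between the two thresholds the best constant in the Bochner inequality tends to $-\infty$, and yet the heat flow contracts at asymptotically the rate of the manifold. Each of the two regimes also gives an answer to Problem 1.

### 1.1 Outline

Section 2 fixes notation. Section 3 states the results, and Section 4 compares them with earlier work. Section 5 contains the proofs. Applications are given in Section 6, and open questions in Section 7.

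## 2 Background and Notation

### 2.1 Notions from differential geometry

Let $\mathcal M\subseteq\mathbb R^d$ be a smooth, compact, connected submanifold without boundary, of dimension $m\ge2$, with geodesic distance $d_{\mathcal M}$. Let $\mu=\rho\,\mathrm{vol}$ be a probability measure with $\rho$ smooth and positive. Put
$$\mathcal L=\Delta+2\nabla\log\rho\cdot\nabla,\qquad H_t=e^{t\mathcal L},\qquad \mathrm{Ric}_\rho=\mathrm{Ric}-2\nabla^2\log\rho .$$
Here $\mathrm{Ric}$ is the trace of the curvature tensor. For uniform sampling, $\mathrm{Ric}_\rho=\mathrm{Ric}$. We write $\mathrm{ric}_1(x)\le\dots\le\mathrm{ric}_m(x)$ for the eigenvalues of $\mathrm{Ric}_\rho$, and
$$K=\min_{\mathcal M}\mathrm{ric}_1$$
for the best lower bound, which may have either sign. Bochner's formula reads
$$\tfrac12\mathcal L|\nabla F|^2-\nabla F\cdot\nabla\mathcal LF=|\nabla^2F|^2+\mathrm{Ric}_\rho(\nabla F,\nabla F).\tag{1}$$
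For $1$-Lipschitz $F$, $0<t\le2$ and $i\ge1$ we use the classical estimates
$$\|\nabla H_tF\|_\infty\le e^{-Kt},\qquad\|\nabla^iH_tF\|_\infty\le C_it^{-(i-1)/2},\qquad\|H_tF-F\|_\infty\le C\sqrt t.\tag{2}$$

### 2.2 Curvature on random geometric graphs

Let $\mathcal X$ consist of $n\ge2$ independent samples from $\mu$, with empirical measure $\mu_n$. Write $x\sim y$ if $|x-y|\le\varepsilon$, so that each vertex counts as its own neighbor. Let $G$ be the resulting graph and $d_G$ its hop distance. Let $Pu(x)$ be the average of $u$ over the neighbors of $x$, and set
$$L=\frac{c_m}{\varepsilon^2}(P-I),\qquad c_m=2(m+2),\qquad \mathrm{Lip}_Gu=\max_{x\sim y}\frac{|u(x)-u(y)|}{\varepsilon}.$$
Apart from these scale factors, both curvatures below depend only on the abstract graph.

**Bakry–Émery curvature** [5, 14]. Put
$$\Gamma(u,w)=\tfrac12\big(L(uw)-uLw-wLu\big),\qquad\Gamma u=\Gamma(u,u),\qquad\Gamma_2u=\tfrac12L\Gamma u-\Gamma(u,Lu),$$
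and
$$\mathcal K_i(x)=\inf_{\mathcal V}\ \max_{0\ne u\in\mathcal V}\frac{\Gamma_2u(x)}{\Gamma u(x)} .$$
The infimum is over $i$-dimensional spaces of functions on which $u\mapsto\Gamma u(x)$ is positive definite. Thus $\mathcal K_1(x)$ is the Bakry–Émery curvature at $x$, and the $\mathcal K_i(x)$ are the eigenvalues of the curvature matrix of [7, 19]. They depend only on the vertices within two hops of $x$.

**Ollivier curvature of the heat kernel** [11, 17]. Let $p_t^x=e^{tL}(x,\cdot)$, and let $W_{1,G}$ be the Wasserstein distance for $d_G$. Define
$$\kappa_t(x,y)=1-\frac{W_{1,G}(p_t^x,p_t^y)}{d_G(x,y)},\qquad\kappa_t(x)=\min_{y\sim x,\ y\ne x}\kappa_t(x,y).$$
By Kantorovich–Rubinstein duality,
$$\varepsilon W_{1,G}(p_t^x,p_t^y)=\sup\big\{e^{tL}u(y)-e^{tL}u(x):\ \mathrm{Lip}_Gu\le1\big\}.\tag{3}$$

## 3 Main Results and Discussion

We use the parameters
$$N=n\varepsilon^m,\qquad\nu=N^{-1/2},\qquad\sigma=\sqrt{\frac{\log n}{N}},\qquad\delta=\sigma+\varepsilon^2 .$$
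The degrees of $G$ are of order $N$. Fix $s>1$. Constants $c,C>0$ depend only on $\mathcal M,\rho,s$. *With high probability* means with probability at least $1-Cn^{-s}$.

**Assumption 1.** $\delta$ is smaller than a constant depending only on $\mathcal M,\rho,s$.

This asks only that $\varepsilon$ be small and that the degrees be at least a large multiple of $\log n$.

### 3.1 Pointwise consistency

**Theorem 1 (Bakry–Émery curvature).** *Under Assumption 1, with high probability, every $x\in\mathcal X$ satisfies*
$$\max_{i\le m}|\mathcal K_i(x)-\mathrm{ric}_i(x)|\le C\Big(\varepsilon^2+\sqrt{\frac{\log n}{n\varepsilon^{m+4}}}\Big),\qquad\mathcal K_{m+1}(x)\ge\frac c{\varepsilon^2}.$$

**Theorem 2 (Ollivier curvature of the heat kernel).** *Under Assumption 1, the following holds with high probability. Let $\varepsilon^2\le t\le1$ and $\mathrm{err}=t^2+\sigma^{1/m}+(\varepsilon^2/t)^{1/4}$. For all distinct $x\sim y$, with $v$ the unit vector in the direction $\log_xy$,*
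$$\Big|1-\kappa_t(x,y)-\frac{|x-y|}{\varepsilon}\big(1-t\,\mathrm{Ric}_\rho(v,v)\big)\Big|\le C\,\mathrm{err},\qquad|\kappa_t(x)-t\,\mathrm{ric}_1(x)|\le C\,\mathrm{err}.$$
*In particular, for $t=\delta^{1/(5m)}$,*
$$\max_{x\in\mathcal X}\Big|\frac{\kappa_t(x)}t-\mathrm{ric}_1(x)\Big|\le C\delta^{1/(5m)} .$$

### 3.2 Global curvature lower bounds

Theorem 1 gives, at every vertex and for every $u$,
$$\Gamma_2u\ge K_G\,\Gamma u,\qquad K_G=K-C(\varepsilon^2+\sigma/\varepsilon^2).\tag{4}$$
Here $K_G\to K$ if $\varepsilon\to0$ and $n\varepsilon^{m+4}/\log n\to\infty$. The next theorem holds on much sparser graphs.

**Theorem 3 (Contraction above the connectivity scale).** *Under Assumption 1, let $\gamma=\delta^{1/(5m+5)}$. With high probability, for all $t\ge0$ and all $u:\mathcal X\to\mathbb R$,*
$$\mathrm{Lip}_G(e^{tL}u)\le e^{C\gamma}\,e^{-(K-C\gamma)t}\,\mathrm{Lip}_Gu .$$
*Equivalently, $\kappa_t(x,y)\ge1-e^{C\gamma}e^{-(K-C\gamma)t}$ for all $x\ne y$ in $\mathcal X$.*

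### 3.3 Sharpness of the thresholds

**Theorem 4.** *Let $n\to\infty$ with $\varepsilon=\varepsilon_n$, and fix $C_*<\infty$. There is $c=c(\mathcal M,\rho,C_*)>0$ such that the following statements hold with probability tending to one.*

1. *If $\delta\to0$ and $n\varepsilon^{m+4}\le C_*\log n$, then $\min_x\mathcal K_1(x)\le K-c\sqrt{\log n/(n\varepsilon^{m+4})}$.*
2. *If $N\to\infty$ and $N\le C_*\log n$, then $\kappa_t(x,y)\le-c$ for some edge and some $t\le\varepsilon^2$.*

So the stochastic error in Theorem 1 has the right order. Also, Theorem 3 with a prefactor tending to one, uniformly in time, requires $N/\log n\to\infty$. We do not claim that the powers of $\delta$ in Theorems 2 and 3 are optimal.

## 4 Related Work

The closest work is [10]. It treats a different curvature, built from one-step measures and a modified geodesic metric. It assumes $n\varepsilon^{3m}\gg1$ and attains the rate $n^{-1/(4m)}$, both up to logarithms.

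Van der Hoorn, Lippner, Trugenberger and Krioukov [13] proved convergence of Ollivier's curvature at a prescribed pair of points. For the hop distance, their result covers surfaces and degrees growing like a power of $n$. Arnaudon, Li and Petko [3] treat weighted manifolds. Ache and Warren [1] had the idea of estimating Ricci curvature by evaluating an empirical $\Gamma_2$ on particular test functions. Theorem 1 controls $\Gamma_2$ on all functions, as a curvature bound requires. For scalar curvature see [12].

Calder, García Trillos and Lewicka [6] proved Lipschitz estimates for graph Laplacians when $n\varepsilon^{m+4}\gtrsim\log n$. Armstrong and Venkatraman [2] developed large-scale regularity for Euclidean Poisson clouds down to the percolation threshold. Negative Sobolev estimates for graph Laplacians are used in [9]. Regularity estimates carry unspecified multiplicative constants, so they do not detect curvature by themselves. Contraction with no prefactor is equivalent to a one-step Ollivier bound [16]. The prefactor $e^{C\gamma}$ in Theorem 3 lets us avoid proving such a bound.

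Several of our tools are borrowed. The excess-decay iteration follows Campanato and Avellaneda–Lin [4]. The principle that square-summable errors suffice, given an additional cancellation, appears in Maz'ya and McOwen [15]. The passage from local to sup-norm resolvent estimates is the Masuda–Stewart argument [20]. Formula (21) is a rearrangement of an identity in [14]. The test function in the proof of Theorem 2 is Ollivier's [17].

## 5 Nonasymptotic Guarantees

The main obstacle to Theorem 3 is that the graph walk has a random drift $\xi$, typically of size $\nu/\varepsilon$. Near the connectivity scale, $Lv$ is therefore far from $\mathcal Lv$ even for smooth $v$.

In a weak norm, this drift causes an error $\nu$ at each of about $\log n$ length scales. The sum of these errors need not be small. We show that only the sum of their squares, $\nu^2\log n=\sigma^2$, affects gradients.

### 5.1 Preliminaries

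#### 5.1.1 Operators and charts

Let $\eta(x,y)$ be $\mathbf 1_{|x-y|\le\varepsilon}$ divided by the volume of an $\varepsilon$-ball in $\mathbb R^m$. Put
$$q(x)=\int\eta(x,y)\,d\mu_n(y),\qquad Au(x)=\frac{c_m}{\varepsilon^2}\int\eta(x,y)(u(y)-u(x))\,d\mu_n(y),$$
$$|Du|^2(x)=\varepsilon^{-2}\int\eta(x,y)|u(y)-u(x)|^2\,d\mu_n(y).$$
Then $L=A/q$, and
$$\int w\,Au\,d\mu_n=-\frac{c_m}{2\varepsilon^2}\iint\eta(x,y)(w(y)-w(x))(u(y)-u(x))\,d\mu_n^{\otimes2}.\tag{5}$$
A bar, as in $\bar q,\bar A,\bar L,\bar P$, means that $\mu_n$ is replaced by $\mu$. Appendix A shows that
$$\|\bar q-\rho\|_{C^k}\le C_k\varepsilon^2,\qquad\|\bar Av-\rho\mathcal Lv\|_{C^k}\le C_k\varepsilon^2\|\nabla v\|_{C^{k+3}}.\tag{6}$$
Let $\iota:\mathcal M\to\mathbb R^d$ be the inclusion. The *random drift* is $\xi=A\iota-\bar A\iota$. By (5) and its barred version, every bounded $\phi$ on $\mathcal M$ satisfies
$$\int\phi\,\xi\,d\mu_n=-\frac{c_m}{2\varepsilon^2}\iint\eta(x,y)(\phi(y)-\phi(x))(y-x)\,d(\mu_n^{\otimes2}-\mu^{\otimes2})-\int\phi\,\bar A\iota\,d(\mu_n-\mu).\tag{7}$$

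The *chart at* $x_0\in\mathcal M$ sends a nearby point $y$ to the projection $z$ of $y-x_0$ on $T_{x_0}\mathcal M$. For $r$ below a constant $r_{\mathcal M}$, we write $B_r$ both for $\{|z|<r\}$ and for the corresponding part of $\mathcal M$. On $B_r$ the chart does not increase Euclidean distances, and it distorts distances and volumes by factors $1+O(r^2)$.

#### 5.1.2 Probabilistic estimates

Fix a maximal $\varepsilon/10$-separated set $\{z_j\}\subset\mathcal M$, with Voronoi cells $V_j\subset\mathcal M$. These have diameter at most $\varepsilon/5$ and volume of order $\varepsilon^m$. Let $O_j=\mathcal M\cap B(z_j,10\varepsilon)$.

Call $g$ *$\varepsilon$-smooth* if $|\nabla^ig|\le\varepsilon^{-i}$ for $0\le i\le m$ within distance $20\varepsilon$ of $z_j$. Define the local discrepancy
$$Y_j=\varepsilon^{-m}\sup_{\Omega,g}\Big|\int_{\Omega\cap O_j}g\,d(\mu_n-\mu)\Big| .$$
Here $g$ is $\varepsilon$-smooth, and $\Omega$ is an intersection of at most $k_0$ open or closed balls and half-spaces of $\mathbb R^d$. We fix $k_0=k_0(d)$ large enough to include cubes in a chart and intersections of a cell with two balls.

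A *test function at scale $r$* is a smooth $\phi$ supported in a ball of radius $r$, with $|\nabla^i\phi|\le r^{-i}$ for $0\le i\le m+4$. Put
$$\beta(r)=\varepsilon/r+r,\qquad\omega(r)=\nu+\beta(r).$$

**Lemma 1.** *Under Assumption 1, with high probability:*

- **(E1)** *$Y_j\le C\sigma$ for all $j$.*
- **(E2)** *$(\varepsilon/r)^m\sum_{|z_j-x_0|\le r}Y_j^2\le C(\nu+\sigma\varepsilon/r)^2$ for all $x_0\in\mathcal M$ and $r\ge\varepsilon$.*

*Given a deterministic family of $O(n^2)$ test functions at scales in $[\varepsilon,1]$, with high probability also:*

- **(E3)** *$\big|\int\phi\,\xi\,d\mu_n\big|\le Cr^{m-1}\sigma\beta(r)$ for each member $\phi$, where $r$ is its scale.*

*Proof.* A Poisson process of intensity $n\mu$ has exactly $n$ points with probability at least $c/\sqrt n$. It therefore suffices to treat that process, with mass $1/n$ at each point, and to obtain failure probability $Cn^{-s-1}$.

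The sets $\Omega$ form a VC class, and the $\varepsilon$-smooth functions have sup-norm entropy at most $C/a$ at accuracy $a$. Hence the functions $\mathbf 1_\Omega g$ have uniform $L^2$ entropy at most $C/a$. For such a bounded class, the expected supremum of the centered sums over $k$ independent samples is at most $C\sqrt k$ [21, Theorems 2.6.7, 2.7.1, 2.14.1].

Condition on the number of points in $O_j$, which is Poisson with mean of order $N$. The bounded differences inequality and the Poisson tail bound give
$$\mathbb P(Y_j>a)\le Ce^{-cNa^2}\qquad(0<a\le1).\tag{8}$$
There are at most $Cn$ cells, so (E1) follows.

The indices split into boundedly many classes within which the $O_j$ are disjoint, and so the $Y_j$ are independent. By (8), $\mathbb E\exp(cN\min(Y_j,1)^2)\le2$. For any fixed index set $J$, Chernoff's bound therefore gives
$$N\sum_{j\in J}\min(Y_j,1)^2\le C(|J|+\log n)$$
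outside probability $Cn^{-s-3}$. Take a union bound over balls with centers $z_j$ and dyadic radii. Since $m\ge2$, this proves (E2).

For (E3), use (7). Its last term is $O(\sigma r^m)$ by (E1) and (6). Write its first term as $\varepsilon^mr^{-1}\sum_jT_j$, where $T_j$ comes from $x\in V_j$. There are $O((r/\varepsilon)^m)$ nonzero terms. Each depends only on the points in $O_j$. Each has mean zero by the Mecke formula, because the integrand vanishes on the diagonal.

The function $r(\phi(y)-\phi(x))(y-x)/\varepsilon^2$ is $\varepsilon$-smooth in each variable, up to a constant factor. The decomposition
$$\mu_n^{\otimes2}-\mu^{\otimes2}=\mu_n\otimes(\mu_n-\mu)+(\mu_n-\mu)\otimes\mu\tag{9}$$
thus gives $|T_j|\le CY_j(1+Y_j)$. So $T_j\mathbf 1_{Y_j\le1}$ has subgaussian norm at most $C\nu$. Its mean is $O(e^{-cN})=O(n^{-2})$, by Cauchy–Schwarz and the boundedness of $\mathbb EY_j^4$. Hoeffding's inequality in each class, together with (E1), gives $|\sum_jT_j|\le C\sigma(r/\varepsilon)^{m/2}$ with the required probability. This proves (E3). ∎

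Until Section 5.5 we work on the event of Lemma 1, and all arguments are deterministic. By (E1) and (6),
$$\mu_n(V_j)\asymp\varepsilon^m,\qquad|q-\bar q|\le C\sigma,\qquad|q-\rho|\le C\delta,\qquad\varepsilon|\xi|\le CY_j\ \text{ on }V_j.\tag{10}$$

For smooth $v$ and $\varepsilon\le r\le1$, put $[v]_r=\sum_{i=1}^{m+4}r^{i-1}\|\nabla^iv\|_\infty$. For $x\in V_j$, the function $y\mapsto v(y)-v(x)-\nabla v(x)\cdot(y-x)$ is $C\varepsilon^2[v]_r/r$ times an $\varepsilon$-smooth function. Together with (6), this yields
$$|Av-\rho\mathcal Lv-\xi\cdot\nabla v|\le C\Big(Y_j+\frac{\varepsilon^2}{r^2}\Big)\frac{[v]_r}r\qquad\text{on }V_j.\tag{11}$$

#### 5.1.3 The hop distance

**Lemma 2.**

1. *Each point of $\mathcal M$ is within $C\sigma^{1/m}\varepsilon$ of $\mathcal X$, and $\varepsilon d_G\le(1+C\sigma^{1/m})d_{\mathcal M}+\varepsilon$.*
2. *$\mathrm{Lip}_G(Pu)\le(1+C\delta^{1/(m+1)})\,\mathrm{Lip}_Gu$ for all $u$.*

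*Proof.* By (E1), every ball of radius $h=C\sigma^{1/m}\varepsilon$ centered on $\mathcal M$ contains a data point. Cut a minimizing geodesic into pieces of length at most $\varepsilon-2h$ and move the division points to data points. This proves part 1.

For part 2, put $\tau=\delta^{1/(m+1)}$ and let $x\sim y$. Tile the chart at $x$ by cubes of side $\tau\varepsilon$. By (E1), each cube in $B_{3\varepsilon}$ has $\mu_n$-mass $\rho(x)(\tau\varepsilon)^m(1+O(\tau))$.

Choose a lattice vector $a$ within $C\tau\varepsilon$ of the image of $y$, and short enough that all points of a cube $Q\subset B_\varepsilon$ are adjacent to all points of $Q+a$. If $Q\subset B_{(1-C\tau)\varepsilon}$, then $Q$ consists of neighbors of $x$ and $Q+a$ of neighbors of $y$. Matching these cubes couples $P(x,\cdot)$ and $P(y,\cdot)$ so that the two points are adjacent with probability at least $1-C\tau$. In every case they are at most three hops apart. ∎

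### 5.2 A gradient estimate with random drift

Fix a chart, and consider radii between $10\varepsilon$ and $r_{\mathcal M}/3$. Define
$$\|w\|_{0,r}^2=r^{-m}\int_{B_r}|w|^2d\mu_n,\qquad\|w\|_r=\|Dw\|_{0,r}+r^{-1}\|w\|_{0,r},$$
$$a_r(F)=\sup\Big\{r^{-m}\Big|\int Fw\,d\mu_n\Big|:\ \operatorname{supp}w\subset B_r,\ \|w\|_r\le1\Big\}.$$
We use three elementary facts:

- $a_r(F)\le Cr\|F\|_\infty$.
- $\|\zeta w\|_r\le C(\sup_{B_{2r}}|\zeta|+r\,\mathrm{Lip}_G\zeta)\|w\|_r$.
- If $w$ is supported in $B_r$, then $\int|Dw|^2d\mu_n\le2\int_{B_r}|Dw|^2d\mu_n$.

Let $w_j$ be the $\mu_n$-average of $w$ over $V_j$, and let $Sw$ be the function on $\mathcal M$ equal to $w_j$ on $V_j$. If $\operatorname{dist}(V_j,V_k)\le\varepsilon/2$, all points of the two cells are adjacent. For such cells, Jensen's inequality gives
$$|w-Sw|\le C\varepsilon|Dw|\ \text{ on }\mathcal X,\qquad\varepsilon^m|w_j-w_k|^2\le C\varepsilon^2\int_{V_j}|Dw|^2d\mu_n.\tag{12}$$

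Fix a smooth radial probability density $\varphi$ supported in $B_{1/4}$, and put $\varphi_h=h^{-m}\varphi(\cdot/h)$. For $\varepsilon\le h\le r$, split a translation of length at most $h/4$ into $\lceil h/\varepsilon\rceil$ equal steps and apply (12) to each. The triangle inequality in $L^2$ gives
$$r^{-m}\int_{B_{r/4}}|\varphi_h*Sw-Sw|^2dz\le Ch^2\|w\|_r^2.\tag{13}$$

We also need the Caccioppoli inequality
$$\|u\|_r\le Cr^{-1}\|u\|_{0,3r}+Ca_{2r}(Au).\tag{14}$$
To prove it, take a cutoff $\zeta$ equal to one on $B_{3r/2}$ and supported in $B_{2r}$. Insert $w=\zeta^2u$ in (5) and use
$$(\zeta_xu_x-\zeta_yu_y)^2=(u_x-u_y)(\zeta_x^2u_x-\zeta_y^2u_y)+u_xu_y(\zeta_x-\zeta_y)^2 .$$
This gives $\|\zeta u\|_{2r}^2\le Ca_{2r}(Au)\|\zeta u\|_{2r}+Cr^{-2}\|u\|_{0,3r}^2$, and (14) follows.

**Lemma 3.** $a_r(\xi)\le C(\nu+\sigma\beta(r))$. *In particular, $a_r(\xi)\le C\sigma$.*

*Proof.* Let $w$ be supported in $B_r$, and write $w=(w-Sw)+Sw$. Use (10) and (12) for the first part. For the second, use (7) with $\phi=Sw$, split the double integral over pairs of cells, and apply (9). We obtain
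$$\Big|\int\xi w\,d\mu_n\Big|\le C\sum_jY_j\Big(\int_{V_j}|Dw|\,d\mu_n+\varepsilon^{m-1}\!\!\sum_{k:\operatorname{dist}(V_j,V_k)\le\varepsilon}\!\!|w_j-w_k|\Big)+C\sigma\varepsilon^m\sum_j|w_j| .$$
Only cells meeting $B_{2r}$ contribute. Each difference $w_j-w_k$ is a sum of three differences covered by (12). By Cauchy–Schwarz and (E2), the first sum is at most $Cr^m(\nu+\sigma\varepsilon/r)\|w\|_r$. The last term is at most $C\sigma r^{m+1}\|w\|_r$. ∎

An affine function $\ell$ of the chart is the restriction of an affine function on $\mathbb R^d$. Hence
$$A\ell=\nabla\ell\cdot\xi+O(|\nabla\ell|),\qquad a_r(A\ell)\le C\omega(r)|\nabla\ell|,\tag{15}$$
where $\nabla\ell$ denotes its constant slope.

**Lemma 4.** *Let $\phi$ be a test function at scale $r$ supported in $B_{r/2}$, and let $\rho_0=\rho(x_0)$. For every $w$,*
$$\Big|\int\phi\,Aw\,d\mu_n-\rho_0^2\int\Delta_z\phi\;Sw\,dz\Big|\le Cr^{m-1}\omega(r)\|w\|_r .$$

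*Proof.* The first integral equals $\int wA\phi\,d\mu_n$, and $A\phi$ is supported in $B_r$. By (11),
$$A\phi=\rho_0\Delta_z\phi+\xi\cdot\nabla\phi+O\big(r^{-2}(Y_j+\beta(r))\big)\qquad\text{on }V_j .$$
Lemma 3 applied to $w\nabla\phi$ bounds the contribution of the second term, and (E2) bounds that of the third.

In $\int w\,\Delta_z\phi\,d\mu_n$, replace successively $w$ by $Sw$, then $\mu_n$ by $\mu$, then $\mu$ by $\rho_0\,dz$. By (12), (E2) and the smoothness of $\rho$, the errors are $Cr^{m-1}\|w\|_r$ times $\varepsilon/r$, $\omega(r)$ and $r$, respectively. ∎

**Lemma 5.** *There are constants $\theta\in(0,1/32)$ and $c>0$ with the following property. If $\omega(r)\le c$, then for every $w$ there is an affine $\ell$ such that*
$$\|w-\ell\|_{\theta r}\le\tfrac14\|w\|_r+Ca_r(Aw).$$

*Proof.* Put $\alpha=a_r(Aw)+\omega(r)\|w\|_r$ and $W=\varphi_{\tau r}*Sw$, with $\tau$ to be chosen. Lemma 4, applied to multiples of translates of $\varphi_{\tau r}$, gives $|\Delta_zW|\le C_\tau\alpha/r$ on $B_{r/4}$.

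Let $H$ be the harmonic function on $B_{r/4}$ with the boundary values of $W$. The maximum principle gives $|W-H|\le C_\tau r\alpha$. The root mean square of $W$ on $B_{r/4}$ is at most $Cr\|w\|_r$. Let $\ell$ be the first-order Taylor polynomial of $H$ at the origin. Interior estimates for harmonic functions give
$$|\nabla\ell|+\frac1{\theta^2r}\sup_{B_{4\theta r}}|H-\ell|\le C\|w\|_r+C_\tau\alpha .$$
On $V_j$ we have $|w-\ell|\le|w-Sw|+\inf_{V_j}|Sw-\ell|+\varepsilon|\nabla\ell|$. Combining these bounds with (12) and (13),
$$(\theta r)^{-1}\|w-\ell\|_{0,3\theta r}\le C(\theta+\theta^{-1-m/2}\tau)\|w\|_r+C_{\theta,\tau}\alpha .$$
By (15), $a_{2\theta r}(A(w-\ell))\le C_{\theta,\tau}\alpha$. So (14) gives the same bound for $\|w-\ell\|_{\theta r}$. Choose $\theta$, then $\tau$, then $c$ sufficiently small. ∎

Next we follow the slope of a function from one scale to the next. Define
$$p_r(u)=-\int\nabla\varphi_r\,Su\,dz .$$
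Then $|p_r(w)|\le C\|w\|_r$, and $|p_r(\ell)-\nabla\ell|\le C(\varepsilon/r)|\nabla\ell|$ for affine $\ell$.

The function $\varphi-\varphi_\theta$ is radial with integral zero. By Newton's theorem it equals $\Delta_z\Psi$ for a smooth $\Psi$ supported in $B_{1/4}$. With $\psi_r=(\nabla\Psi)(\cdot/r)$ we have
$$p_{\theta r}(w)-p_r(w)=r^{1-m}\int\Delta_z\psi_r\,Sw\,dz .$$
Define $b_r(F)=r^{1-m}|\int\psi_rF\,d\mu_n|$, and note that $b_r(F)\le Ca_r(F)$. Lemma 4 gives
$$|p_{\theta r}(w)-p_r(w)|\le Cb_r(Aw)+C\omega(r)\|w\|_r.\tag{16}$$

The choice of $\theta$ used only (E1) and (E2). We now take the family in (E3) to consist of fixed multiples of the components of $\psi_r$, for $x_0\in\{z_j\}$ and $r$ a power of $\theta$. For these centers and radii,
$$b_r(\xi)\le C\sigma\beta(r),\qquad b_r(A\ell)\le C\beta(r)|\nabla\ell|.\tag{17}$$
The point is that $\nu$ does not appear in (17).

Write $\|u\|_{*,R}^2=\sup_{x\in\mathcal M}R^{-m}\int_{|y-x|\le R}|u|^2d\mu_n$.

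**Proposition 6.** *Let $\varepsilon\le R\le1$. Suppose that $Au=f+Z\cdot\xi$ on $\mathcal X$, where $Z:\mathcal X\to\mathbb R^d$ satisfies $\|Z\|_\infty+R\,\mathrm{Lip}_GZ\le\Lambda$. Then*
$$\mathrm{Lip}_Gu\le C\Theta,\qquad\Theta=R^{-1}\|u\|_{*,R}+R\|f\|_\infty+\sigma\Lambda .$$

*Proof.* By (10), $|u-Pu|\le C\varepsilon^2|Au|\le C\varepsilon\Theta$. It suffices to show $|Pu(x)-Pu(y)|\le C\varepsilon\Theta$ for $x\sim y$. Use the chart at the center $z_j$ of the cell of $x$.

Let $r_0>\dots>r_J$ be the powers of $\theta$ in $[C_0\varepsilon,R/C_0]$, where $C_0$ is a large constant to be chosen. If there are none, then $R\le C\varepsilon$ and $|Pu|\le C\|u\|_{*,R}$, which suffices. Otherwise, write $\beta_k=\beta(r_k)$ and $\omega_k=\omega(r_k)$. Since $J\le C\log n$,
$$\sum_k\beta_k\le C/C_0,\qquad\sum_k\omega_k^2\le C(\sigma^2+C_0^{-2}).\tag{18}$$

Let $a_k=a_{r_k}(Au)$ and $b_k=b_{r_k}(Au)$. Lemma 3 and (17) give
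$$a_k\le Cr_k\|f\|_\infty+C\Lambda(\nu+\sigma\beta_k),\qquad b_k\le Cr_k\|f\|_\infty+C\Lambda\sigma(\beta_k+r_k/R).$$
For the second bound we wrote $Z=Z(x)+(Z-Z(x))$. We applied (17) to the first part. To the second we applied $b_r\le Ca_r$, using $|Z-Z(x)|\le C\Lambda r_k/R$ on $B_{2r_k}$. Consequently $\|a\|_{\ell^2}+\|b\|_{\ell^1}\le C\Theta$.

Let $\ell_k$ minimize $\|u-\ell\|_{r_k}$ over affine $\ell$, let $E_k$ be the minimum, and put $p_k=p_{r_k}(u)$. For large $C_0$ we have $|\nabla\ell_k|\le2|p_k|+CE_k$. Apply Lemma 5 and (16) to $w=u-\ell_k$, and use (15) and (17). Since $\omega_k$ is small,
$$E_{k+1}\le\tfrac12E_k+Ca_k+C\omega_k|p_k|,\qquad|p_{k+1}-p_k|\le Cb_k+C\omega_kE_k+C\beta_k|p_k| .$$
With $p^*=\max_k|p_k|$, these inequalities imply
$$\|E\|_{\ell^2}\le C\big(E_0+\Theta+\|\omega\|_{\ell^2}\,p^*\big),\qquad p^*\le|p_0|+C\big(\Theta+\|\omega\|_{\ell^2}\|E\|_{\ell^2}+\|\beta\|_{\ell^1}\,p^*\big).$$
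The constants so far do not depend on $C_0$. By (18) we can fix $C_0$ so that the terms containing $p^*$ are absorbed. Then
$$p^*+\|E\|_{\ell^2}\le C(\|u\|_{r_0}+\Theta)\le C\Theta,$$
where the last step is (14). Finally $r_J\le C\varepsilon$, so
$$|Pu(x)-Pu(y)|\le|P(u-\ell_J)(x)|+|P(u-\ell_J)(y)|+3\varepsilon|\nabla\ell_J|\le C\varepsilon(E_J+|p_J|).\qquad∎$$

### 5.3 Proof of the global curvature bound

**Lemma 7.** *Let $\varepsilon\le r\le1$, and let $\lambda\in\mathbb C$ satisfy $r^{-2}\le|\lambda|\le4c_mr^{-2}$ and $|\arg\lambda|\le3\pi/4$. Suppose that $(\lambda-L)u=f+Z\cdot\xi/q$, with $\|Z\|_\infty+r\,\mathrm{Lip}_GZ\le\Lambda$. Then*
$$r^{-1}\|u\|_\infty+\mathrm{Lip}_Gu\le C\Theta,\qquad\Theta=r\|f\|_\infty+\sigma\Lambda .$$
*Moreover, for $0<t\le1$ and every $f$,*
$$\mathrm{Lip}_G(e^{tL}f)\le Ct^{-1/2}\|f\|_\infty.\tag{19}$$

*Proof.* Fix $x\in\mathcal M$ and a small constant $c_1$. Put
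$$\zeta=e^{-c_1|\cdot-x|/r},\qquad U=\zeta u,\qquad\mathcal E=\int(|DU|^2+r^{-2}|U|^2)\,d\mu_n .$$
Test the equation $\lambda qu-Au=qf+Z\cdot\xi$ against the complex conjugate of $\zeta U$. The ratio of the values of $\zeta$ across an edge is $1+O(c_1\varepsilon/r)$. By (5), the left side therefore equals
$$\lambda\int q|U|^2d\mu_n+\frac{c_m}2\int|DU|^2d\mu_n+O(c_1\mathcal E).$$
For small $c_1$ its modulus is at least $c\,\mathcal E$, because $|\arg\lambda|\le3\pi/4$.

On the right side, use a partition of unity subordinate to boundedly overlapping balls of radius comparable to $r$, and apply Lemma 3 on each ball. The squares of the maxima of $\zeta$ over these balls have bounded sum. By Cauchy–Schwarz, the right side is at most $Cr^{m/2}\Theta\,\mathcal E^{1/2}$. Since $x$ was arbitrary, $\|u\|_{*,r}\le Cr\Theta$.

Let $\tau$ be a small constant, and suppose first that $\tau r\ge\varepsilon$. Proposition 6 with $R=\tau r$, applied to real and imaginary parts, gives
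$$\mathrm{Lip}_Gu\le C_\tau\Theta+C\tau r^{-1}\|u\|_\infty .$$
Lemma 2 gives $\|u\|_\infty\le C\|u\|_{*,r}+Cr\,\mathrm{Lip}_Gu$. For small $\tau$ these two inequalities prove the claim.

If $\tau r<\varepsilon$, write the equation as $(\lambda+c_m\varepsilon^{-2})u=c_m\varepsilon^{-2}Pu+f+Z\cdot\xi/q$. By (10), $\|u\|_\infty\le C\|u\|_{*,r}+Cr\Theta$. Since $\mathrm{Lip}_Gu\le2\|u\|_\infty/\varepsilon$, the claim follows again.

Taking $Z=0$, we get $\mathrm{Lip}_G((\lambda-L)^{-1}f)\le C|\lambda|^{-1/2}\|f\|_\infty$ in the sector for $1\le|\lambda|\le4c_m\varepsilon^{-2}$. For larger $|\lambda|$ the same bound follows from the Neumann series. Now use
$$e^{tL}=\frac1{2\pi i}\int e^{t\lambda}(\lambda-L)^{-1}d\lambda,$$
along the boundary of $\{|\lambda|\ge1/t,\ |\arg\lambda|\le3\pi/4\}$. This gives (19). ∎

Let $h_t^x$ be the heat kernel measure of $H_t$ at $x$, and let $W_1$ be the Wasserstein distance for $d_{\mathcal M}$.

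**Proposition 8.** *For $x\sim y$ and $\varepsilon^2\le t\le1$,*
$$\big|W_{1,G}(p_t^x,p_t^y)-\varepsilon^{-1}W_1(h_t^x,h_t^y)\big|\le C\big(\sigma^{1/m}+(\varepsilon^2/t)^{1/4}\big).$$

*Proof.* Put $\tau=\max\{\sigma^{1/2},(\varepsilon^2/t)^{1/4}\}$ and $r=\tau\sqrt t$. Then $\varepsilon\le r\le\sqrt t$ and $\sigma+\varepsilon^2/r^2\le2\tau^2$. Let $F$ be $2$-Lipschitz on $\mathcal M$, and let $|f-F|\le\varepsilon$ on $\mathcal X$. We first show that
$$\mathrm{Lip}_G(e^{tL}f-H_tF)\le C\tau.\tag{20}$$

For smooth $v$, define the corrector $\chi(v)=(r^{-2}-L)^{-1}(Lv-\mathcal Lv)$. By (10) and (11), $Lv-\mathcal Lv=\nabla v\cdot\xi/q+O(\tau^2[v]_r/r)$. Lemma 7 gives
$$r^{-1}\|\chi(v)\|_\infty+\mathrm{Lip}_G\chi(v)\le C\tau^2[v]_r .$$

For $0\le a\le t$, let $v_a=H_{a+r^2}F$ and $u_a=v_a+\chi(v_a)$. By (2), $[v_a]_r\le C$ and $[\mathcal Lv_a]_r\le Cr^{-2}$. The definition of $\chi$ gives
$$(\partial_a-L)u_a=\chi(\mathcal Lv_a)-r^{-2}\chi(v_a)=O(\tau^2/r).$$
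Also $\|u_0-f\|_\infty\le Cr$. By Duhamel's formula and (19),
$$\mathrm{Lip}_G(u_t-e^{tL}f)\le\frac{Cr}{\sqrt t}+\frac{C\tau^2\sqrt t}r\le C\tau .$$
By (2) again, $\mathrm{Lip}_G(u_t-H_tF)\le C\tau^2+Cr^2/t$. This proves (20).

Given $f$ with $\mathrm{Lip}_Gf\le1$, put
$$F=\min_{x'\in\mathcal X}\big(f(x')+(1+C\sigma^{1/m})\,d_{\mathcal M}(x',\cdot)\big).$$
This function is $(1+C\sigma^{1/m})$-Lipschitz, and $F\le f\le F+\varepsilon$ on $\mathcal X$ by Lemma 2. Conversely, the restriction of a $1$-Lipschitz $F$ satisfies $\mathrm{Lip}_GF\le1+C\varepsilon^2$. Apply (20) in both cases. The result follows from (3), its analogue on $\mathcal M$, and the bound $W_1(h_t^x,h_t^y)\le C\varepsilon$ given by (2). ∎

*Proof of Theorem 3.* Recall that $\gamma^5=\delta^{1/(m+1)}$. Put $t_1=\varepsilon^2\gamma^{-4}$, and note that $t_1\le\gamma$. For $t\le t_1$, expand $e^{tL}$ in powers of $P$ and use Lemma 2:
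$$\mathrm{Lip}_G(e^{tL}u)\le e^{C\gamma^5t/\varepsilon^2}\,\mathrm{Lip}_Gu\le e^{C\gamma-Kt}\,\mathrm{Lip}_Gu .$$
For $t_1\le t\le1$ and $x\sim y$, Proposition 8 and (2) give $W_{1,G}(p_t^x,p_t^y)\le e^{-Kt}+C\gamma$. By (3), the bound $\mathrm{Lip}_G(e^{tL}u)\le e^{C\gamma-Kt}\mathrm{Lip}_Gu$ therefore holds for all $t\le1$. For larger $t$, divide $[0,t]$ into $\lceil t\rceil$ equal intervals and iterate. ∎

### 5.4 Pointwise consistency

*Proof of Theorem 2.* For a unit vector $v\in T_x\mathcal M$, let $g_t(v)$ be the supremum of $\partial_vH_tF(x)$ over $1$-Lipschitz $F$. We claim that, uniformly in $v$,
$$g_t(v)=1-t\,\mathrm{Ric}_\rho(v,v)+O(t^2).$$

For the upper bound we use the formula $\partial_vH_tF(x)=\mathbb E[dF(\mathcal W_tv)]$, see [8]. Here $\mathcal W_t$ is the damped parallel transport along the $\mathcal L$-diffusion from $x$, defined by $D\mathcal W_t/dt=-\mathrm{Ric}_\rho\mathcal W_t$ and $\mathcal W_0=I$. If $v_t$ denotes the undamped transport of $v$, then
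$$\tfrac d{dt}|\mathcal W_tv|=-\mathrm{Ric}_\rho(v_t,v_t)+O(t).$$
The process $v_t$ is a diffusion with smooth coefficients on the compact unit tangent bundle. Hence $\mathbb E\,\mathrm{Ric}_\rho(v_t,v_t)=\mathrm{Ric}_\rho(v,v)+O(t)$, and the upper bound follows.

For the lower bound, let $F$ be the signed distance to the hypersurface $\exp_x(v^\perp)$ in a small ball of fixed radius about $x$. Extend it to a $1$-Lipschitz function on $\mathcal M$. Near $x$ it is smooth with $|\nabla F|=1$, and $\nabla F(x)=v$, $\nabla^2F(x)=0$. By (1), $\partial_v\mathcal LF(x)=-\mathrm{Ric}_\rho(v,v)$. The heat kernel and its derivatives vanish to infinite order off the diagonal as $t\to0$. So $\partial_vH_tF(x)=1+t\,\partial_v\mathcal LF(x)+O(t^2)$, which proves the claim.

By (2) and Taylor's formula, $W_1(h_t^x,h_t^y)=d_{\mathcal M}(x,y)(g_t(v)+O(\varepsilon/\sqrt t))$. Also $d_{\mathcal M}(x,y)=|x-y|(1+O(\varepsilon^2))$. Proposition 8 now gives the first estimate.

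By Lemma 2, for every unit $v\in T_x\mathcal M$ there is a neighbor of $x$ within $C\sigma^{1/m}\varepsilon$ of $\exp_x(\varepsilon v)$. Maximizing $1-\kappa_t(x,y)$ over $y$ gives the second estimate when $t\,\mathrm{ric}_1(x)\le1$. Otherwise $t\ge c$, and the estimate follows from the boundedness of $\kappa_t$. The last assertion follows from $\sigma,\varepsilon^2\le\delta$ and $m\ge2$. ∎

We turn to Theorem 1, which uses only (E1). Fix $x\in\mathcal X$, and let $x,X_1,X_2$ be two steps of the walk $P$. If $u(x)=0$, expanding the definitions gives
$$\Gamma u(x)=\frac{c_m}{2\varepsilon^2}\mathbb E\,u(X_1)^2,\qquad\Gamma_2u(x)=\frac{c_m^2}{2\varepsilon^4}Q(u),\qquad Q(u)=\tfrac12\mathbb E\big(u(X_2)-2u(X_1)\big)^2-\operatorname{Var}u(X_1).\tag{21}$$
We also write $Q$ for the associated bilinear form. Put $\|w\|^2=\mathbb E\,w(X_1)^2+\mathbb E\,w(X_2)^2$. For $e\in T_x\mathcal M$, let $v_e(y)=e\cdot(y-x)/\varepsilon$.

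We work in the chart at $x$, rescaled by $1/\varepsilon$, where $v_e$ is exactly linear. By (E1), for $\tau>0$,
$$\varepsilon^{-m}\mu_n\{z:\ 2-\tau\le|z-x|/\varepsilon\le2\}\le C(\tau+\sigma).\tag{22}$$

**Lemma 9.** *For $|e|=1$, $v=v_e$, and every $w$,*
$$\mathbb E\,v(X_1)^2=\frac2{c_m}+O(\delta),\qquad Q(v)=\frac{2\varepsilon^2}{c_m^2}\mathrm{Ric}_\rho(e,e)+O(\sigma+\varepsilon^4),\qquad Q(v,w)^2\le C(\sigma+\varepsilon^4)\|w\|^2 .$$

*Proof.* The function $\ell=\varepsilon v$ has bounded derivatives of every order. Its Hessian vanishes at $x$, because the second fundamental form is normal to $e$. By (6), the functions $\bar Pv=v+\varepsilon\bar L\ell/c_m$ and $\bar P(v^2)=v^2+\bar L(\ell^2)/c_m$ are $\varepsilon$-smooth up to constant factors. The first estimate follows from (E1) and $\mathcal L(\ell^2)(x)=2$.

Let $\bar Q$ and $\bar\Gamma_2$ be built from $\bar P$. In (21), replace $P$ by $\bar P$ in the second step of the walk, and then in the first. By (E1),
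$$Q(v)=\bar Q(v)+O(\sigma)=\frac{2\varepsilon^2}{c_m^2}\bar\Gamma_2\ell(x)+O(\sigma).$$
By (6) and (1), $\bar\Gamma_2\ell(x)=\mathrm{Ric}_\rho(e,e)+O(\varepsilon^2)$. This is the second estimate.

For the third, polarize (21):
$$Q(v,w)=\tfrac12\mathbb E\big[w(X_2)(v(X_2)-2v(X_1))\big]-\mathbb E\big[w(X_1)\big((Pv-v)(X_1)-(Pv-v)(x)\big)\big].$$
Since $Pv-v=\varepsilon\bar L\ell/c_m+O(\sigma)$ and $\bar L\ell$ is Lipschitz, the second term is $O(\delta\|w\|)$. For the first term, define
$$p(z)=\varepsilon^m\int\frac{\eta(x,y)\eta(y,z)}{q(x)q(y)}\,d\mu_n(y),$$
and let $b(z)$ be the same integral with the extra factor $v(z)-2v(y)$. The law of $X_2$ is $\varepsilon^{-m}p\,\mu_n$. By Cauchy–Schwarz it remains to show, with the convention $0/0=0$, that
$$\varepsilon^{-m}\int_{|z-x|\le2\varepsilon}\frac{b^2}p\,d\mu_n\le C(\sigma+\varepsilon^4).\tag{23}$$

By (E1), $p$ and $b$ differ from their barred versions by $O(\sigma)$. Since $|b|\le4p$,
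$$b^2/p=\max_{|a|\le4}(2ab-a^2p)\le\bar b^2/\bar p+C\sigma .$$
Let $\hat z$ be the rescaled image of $z$, and put $\tau=2-|\hat z|$. The lens $\Omega=B(0,1)\cap B(\hat z,1)$ has volume at most $C\tau^{(m+1)/2}\le C\tau^{3/2}$. It is symmetric about $\hat z/2$, so $v(z)-2v(\cdot)$ has integral zero over it.

The domain of integration in $\bar b$ and $\bar p$ lies in $\Omega$, and contains all points of $\Omega$ at distance at least $C\varepsilon^2$ from $\partial\Omega$. As $\Omega$ is convex and contains a ball of radius $\tau/2$, the missing fraction of its volume is at most $C\varepsilon^2/\tau$. The weight $d\mu/\bar q$ is a constant multiple of Lebesgue measure, up to a factor $1+O(\varepsilon^2)$. Therefore $|\bar b|\le C\bar p\min(1,\varepsilon^2/\tau)$, and
$$\bar b^2/\bar p\le C\varepsilon^4\max(\tau,\varepsilon^2)^{-1/2}.$$
Since $\tau\ge2-|z-x|/\varepsilon$, integrating with the help of (22) proves (23). ∎

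**Lemma 10.** *If $\mathbb E[w(X_1)v_e(X_1)]=0$ for all $e\in T_x\mathcal M$, then $Q(w)\ge c\|w\|^2$.*

*Proof.* Suppose not. Then there is a sequence of configurations satisfying (E1), with $\delta\to0$, and of such functions $w$ with $\|w\|=1$ and $\lim Q(w)\le0$.

In the rescaled charts, $\mu_n/(\rho(x)\varepsilon^m)$ converges weakly to Lebesgue measure on $B(0,3)$. The pair $(X_1,X_2)$ converges in law to $(U,U+U')$, where $U,U'$ are independent and uniform in the unit ball. The densities $p$ are eventually bounded below on each compact subset of $B(0,2)$. Along a subsequence, the signed measures $w\mu_n/(\rho(x)\varepsilon^m)$ therefore converge weakly, locally in $B(0,2)$, to $f\,dz$ with $f\in L^2_{\rm loc}$. The limit $f$ is orthogonal to linear functions on the unit ball.

Write
$$Q(w)=\tfrac12\mathbb E\,w(X_2)^2+\mathbb E\,w(X_1)^2-2\mathbb E[w(X_1)w(X_2)]+(\mathbb E\,w(X_1))^2 .$$
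The first two terms are lower semicontinuous, and the last converges.

The mixed term converges too. On $\{|X_2|\le2-\tau\}$ it is an integral of $w(y)w(z)$ against a bounded kernel. These kernels converge locally uniformly off a closed null set. They can therefore be approximated in $L^2$, along the whole tail of the sequence, by a fixed finite sum of products of continuous functions. On the complementary event, (22) and Cauchy–Schwarz bound the contribution by $C(\tau+\sigma)^{1/2}$, because the conditional law of $X_2$ given $X_1$ is at most $C\varepsilon^{-m}\mu_n$.

Hence
$$0\ge\lim Q(w)\ge\tfrac12\mathbb E\big(f(U+U')-f(U)-f(U')\big)^2+\tfrac12\big(1-\mathbb Ef(U)^2-\mathbb Ef(U+U')^2\big).$$
Both terms are nonnegative, so both vanish. Thus $f\ne0$, and $f(a+b)=f(a)+f(b)$ for almost all $a,b$ in the unit ball. Differentiating in $a$ and $b$ in the sense of distributions shows that $f$ is affine, and the equation then makes it linear. This contradicts the orthogonality. ∎

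*Proof of Theorem 1.* For the upper bound on $\mathcal K_i(x)$, take the space of functions $v_e$ with $e$ in the span of the first $i$ eigenvectors of $\mathrm{Ric}_\rho(x)$. Apply (21) and Lemma 9, noting that $\sigma/\varepsilon^2=\sqrt{\log n/(n\varepsilon^{m+4})}$.

For the lower bound, write $u-u(x)=v_e+w$ with $w$ as in Lemma 10. The vector $e$ depends linearly on $u$. Lemmas 9 and 10 and Young's inequality give
$$Q(v_e+w)\ge\frac{2\varepsilon^2}{c_m^2}\mathrm{Ric}_\rho(e,e)-C(\sigma+\varepsilon^4)|e|^2+c\|w\|^2,$$
while
$$\mathbb E(v_e+w)(X_1)^2=\Big(\frac2{c_m}+O(\delta)\Big)|e|^2+\mathbb E\,w(X_1)^2 .$$
Every $i$-dimensional space contains some $u\ne0$ for which $e$ is orthogonal to the first $i-1$ eigenvectors. For $i\le m$, this gives $\mathcal K_i(x)\ge\mathrm{ric}_i(x)-C(\varepsilon^2+\sigma/\varepsilon^2)$. For $i=m+1$ we have $e=0$, and so $\mathcal K_{m+1}(x)\ge c\varepsilon^{-2}$. ∎

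### 5.5 Proof of Theorem 4

We find one place where a slight excess of sample points creates negative curvature. Again it suffices to treat the Poisson process, since the failure probability will be $o(n^{-1/2})$.

Within distance $\sqrt\varepsilon$ of a minimum point of $\mathrm{ric}_1$, choose $c\,\varepsilon^{-m/2}$ net points $z_j$ whose sets $O_j$ are disjoint. In both cases $n\varepsilon^{m+4}\le C_*\log n$, so for large $n$ there are at least $n^{1/7}$ of them. At each such point $z=z_j$, let $e$ be a unit eigenvector for $\mathrm{ric}_1(z)$, and put
$$\Sigma=\mathcal M\cap B(z+1.9\,\varepsilon e,\ 0.05\,\varepsilon),\qquad\mu'=(1+a\mathbf 1_\Sigma)\mu,\qquad a=\min(1,c_2\sigma).$$

Let $\mathcal B_j$ be the event that $Y_j$, computed with $\mu'$ in place of $\mu$, is at most $C\nu$. By the proof of (8), this event has probability at least $1/2$ under the Poisson law of intensity $n\mu'$. The density of that law with respect to the true law has second moment $\exp(a^2n\mu(\Sigma))\le n^{Cc_2^2}$. By Cauchy–Schwarz, $\mathbb P(\mathcal B_j)\ge n^{-1/14}$ for small $c_2$ and large $n$.

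The events $\mathcal B_j$ are independent, so one of them occurs with probability at least $1-\exp(-n^{1/14})$. Fix that location. Since $\nu\to0$, there are adjacent data points $x=z+o(\varepsilon)$ and $y=z+\varepsilon e+o(\varepsilon)$. The set $\Sigma$ is disjoint from $B(x,\varepsilon)$ and contained in $B(y,\varepsilon)$.

*Part 2.* Here $a$ is bounded below. Let $u(x')=e\cdot x'$, so that $\mathrm{Lip}_Gu\le1$. Then
$$(Pu-u)(x)=o(\varepsilon),\qquad(Pu-u)(y)\ge c\varepsilon .$$
For $t=\tau\varepsilon^2/c_m$ with $\tau\le1$ we have $e^{tL}u=u+\tau(Pu-u)+O(\tau^2\varepsilon)$. By (3),
$$W_{1,G}(p_t^x,p_t^y)\ge1-o(1)+c\tau-C\tau^2 .$$
A small fixed $\tau$ gives the claim.

*Part 1.* Here $a=c_2\sigma\gg\nu$. Let $v=v_{e'}$, where $e'\in T_x\mathcal M$ is a unit vector with $e'=e+o(1)$. For $x'\sim x$ put $g_{x'}=(v-2v(x'))^2$. Replacing $\mu$ by $\mu'$ changes the average $\bar Pg_{x'}(x')$ by
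$$\frac a{\mu'(B(x',\varepsilon))}\int_{\Sigma\cap B(x',\varepsilon)}\big(g_{x'}-\bar Pg_{x'}(x')\big)\,d\mu .$$
On $\Sigma\cap B(x',\varepsilon)$, both $v(x')$ and $v-v(x')$ lie in $[0.85-o(1),1]$. If this set is nonempty, then $g_{x'}\le0.03$ on it, while $\bar Pg_{x'}(x')\ge0.7$ by Jensen's inequality.

The change is therefore never positive. It is at most $-ca$ for $x'\in B(z+0.975\,\varepsilon e,\ 0.02\,\varepsilon)$, and this ball contains a fixed fraction of the neighbors of $x$. Repeating the comparison of $Q$ and $\bar Q$ in Lemma 9, now with discrepancy $C\nu$, we get
$$Q(v)\le\bar Q(v)-ca+C\nu\le\frac{2\varepsilon^2}{c_m^2}(K+o(1))-c\sigma,\qquad\mathbb E\,v(X_1)^2=\frac2{c_m}+o(1).$$
Since $\sigma/\varepsilon^2\ge C_*^{-1/2}$, formula (21) gives $\mathcal K_1(x)\le K-c\sigma/\varepsilon^2$. ∎

## 6 Applications

### 6.1 Lipschitz contractivity of the graph heat kernel

The characterization of von Renesse and Sturm [18] holds on data clouds whose degrees grow faster than $\log n$. Let $\|e^{tL}\|_{\rm Lip}$ be the operator norm for the seminorm $\mathrm{Lip}_G$.

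**Corollary 11.** *Suppose that $\varepsilon\to0$ and $n\varepsilon^m/\log n\to\infty$, and let $K'\in\mathbb R$. Then $\mathrm{Ric}_\rho\ge K'$ if and only if, almost surely,*
$$\limsup_{n\to\infty}\|e^{tL}\|_{\rm Lip}\le e^{-K't}\qquad\text{for every }t>0 .$$

*Proof.* By Borel–Cantelli, Theorems 2 and 3 hold almost surely for all large $n$. Theorem 3 gives one implication. For the other, (3) and Theorem 2 give, for fixed $t\le1$,
$$\|e^{tL}\|_{\rm Lip}=1-\min_x\kappa_t(x)\ge1-Kt-Ct^2-o(1).$$
Let $n\to\infty$ and then $t\to0$ to obtain $K\ge K'$. ∎

**Remark.** For uniform sampling, $\tilde L=A/\rho$ is a negative constant multiple of the unnormalized Laplacian of the Euclidean $\varepsilon$-graph, the case left aside in [10]. Theorem 3 also holds for $\tilde L$. Lemma 7 and Proposition 8 carry over with $A/\rho$ in place of $A/q$. In the short-time step, $P$ is replaced by $P+(q/\rho-1)(P-I)$. By (10), this changes its Lipschitz norm by $O(\delta)$.

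### 6.2 Manifold learning

Take $\varepsilon\asymp(\log n/n)^{1/(m+8)}$. Theorem 1 then estimates all eigenvalues of $\mathrm{Ric}_\rho$, uniformly over the sample, at the rate $(\log n/n)^{2/(m+8)}$. The estimator solves one symmetric eigenvalue problem on the two-hop neighborhood of each vertex. The jump from $\mathcal K_m=O(1)$ to $\mathcal K_{m+1}\ge c\varepsilon^{-2}$ also identifies the dimension. On sparser graphs, Theorem 2 still recovers the smallest Ricci eigenvalue at every vertex.

## 7 Conclusions

A Ricci lower bound passes to the unweighted $\varepsilon$-graph with asymptotically no loss. The threshold is $n\varepsilon^{m+4}\asymp\log n$ for the Bochner inequality and $n\varepsilon^m\asymp\log n$ for contraction of the heat flow.

Three questions are not addressed here. The first is the optimal dependence on $\delta$ in Theorems 2 and 3. The second is whether the pointwise estimate $\Gamma(e^{tL}u)\le e^{-2K_Gt}e^{tL}\Gamma u$, which follows from (4), persists near the connectivity scale with rate $K-o(1)$ and a prefactor $1+o(1)$. The third is the effect of noise in the sample.

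## Appendix A. Derivation of (6)

For small $\zeta\in T_x\mathcal M$ we have $|\exp_x\zeta-x|^2=|\zeta|^2+O(|\zeta|^4)$. By Taylor's formula this equals $\langle\mathsf G_x(\zeta)\zeta,\zeta\rangle$, where $\mathsf G_x(\zeta)=I+O(|\zeta|^2)$ is symmetric and smooth in $(x,\zeta)$.

Let $\Phi_x$ be the local inverse of the map $\exp_x\zeta\mapsto\mathsf G_x(\zeta)^{1/2}\zeta$. Then $|\Phi_x(\zeta)-x|=|\zeta|$. The map $\Phi_x$ agrees with $\exp_x$ to second order, and its Jacobian is $J_x(\zeta)=1+O(|\zeta|^2)$. With $U$ uniform in the unit ball of $T_x\mathcal M$,
$$\bar q(x)=\mathbb E\big[\rho(\Phi_x(\varepsilon U))J_x(\varepsilon U)\big],\qquad\bar Av(x)=\frac{c_m}{\varepsilon^2}\,\mathbb E\big[(v(\Phi_x(\varepsilon U))-v(x))\,\rho(\Phi_x(\varepsilon U))J_x(\varepsilon U)\big].$$

Expand in $\varepsilon$. The odd terms vanish by symmetry, and $\mathbb E[UU^{\top}]=I/(m+2)$. The leading terms are therefore $\rho$ and $\rho\Delta v+2\nabla\rho\cdot\nabla v=\rho\mathcal Lv$. The integral remainders are $O(\varepsilon^2)$, and the second involves only derivatives of $v$ of orders one to four. Differentiating the remainders $k$ times in $x$, in a local orthonormal frame, gives (6). ∎
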